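\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{keyproposition}{Key Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\owe}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wD}{\widetilde{\mathcal{D}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Span}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\Pic}{Pic}
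\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{A short proof of the Ishii--Uehara theorem on autoequivalences for $A_n$-singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ishii and Uehara determined the autoequivalences of the derived category of sheaves supported on the exceptional locus of a resolved $A_n$-singularity. We give a short proof of their theorem. Rigid complexes carry an extra grading, and spherical twists shrink the range of this grading to a point.
\end{abstract}

\section{Introduction}

Write $D(X)$ for the bounded derived category of coherent sheaves on a smooth complex variety $X$. Shifts, automorphisms of $X$ and tensor products with line bundles generate the \emph{standard} autoequivalences of $D(X)$. By a theorem of Bondal and Orlov \cite{BO}, there are no others when $X$ is projective and $\pm K_X$ is ample. In general one is led to the following.

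\begin{problem}
Find the autoequivalences that must be added to the standard ones to generate the whole group $\Auteq D(X)$.
\end{problem}

\noindent
On a surface, the first candidates come from a construction of Seidel and Thomas.

\begin{definition}[\cite{ST}]
Let $X$ be a smooth surface. An object $U\in D(X)$ with proper support is \emph{spherical} if $U\otimes\omega_X\cong U$ and $\Hom^*(U,U)\cong\CC\oplus\CC[-2]$. Its \emph{twist functor} $T_U$ is an autoequivalence of $D(X)$. This functor and its inverse are given by the triangles of evaluation and coevaluation
\begin{gather}
\Hom^*(U,E)\otimes U\longrightarrow E\longrightarrow T_U(E),\label{eq:twist}\\
T_U^{-1}(E)\longrightarrow E\longrightarrow \Hom^*(E,U)^\vee\otimes U.\label{eq:inverse}
\end{gather}
\end{definition}

From now on, $X$ is the minimal resolution of the $A_n$-singularity
\[
Y=\Spec A,\qquad A=\CC[[x^{n+1},xy,y^{n+1}]]\subset R=\CC[[x,y]].
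\]
Its exceptional locus is a chain $Z=C_1\cup\dots\cup C_n$ of $-2$-curves, and $D_Z(X)\subset D(X)$ consists of the objects supported on $Z$. Three subgroups of $\Auteq D_Z(X)$ enter the main theorem. The first is
\[
B=\Span{T_{\omega_Z},\,T_{\owe_{C_1}(-1)},\dots,T_{\owe_{C_n}(-1)}}.
\]
The second is the group $\Auteq^{\mathrm{FM}}D_Z(X)$ of Fourier--Mukai transforms; all we need to know about it is that it contains $B$ and the standard autoequivalences. The third is the group $N(D_Z(X))$ of those $\Phi$ with $\Phi(E)\cong E$ for every object $E$.

\begin{theorem}[{Ishii--Uehara \cite[Theorem 1.3]{IU}}]\label{thm:main}
There are decompositions
\begin{gather*}
\Auteq D_Z(X)=\Auteq^{\mathrm{FM}}D_Z(X)\ltimes N(D_Z(X)),\\
\Auteq^{\mathrm{FM}}D_Z(X)=(\Span{B,\Pic X}\rtimes\Aut X)\times\ZZ,
\end{gather*}
where the factor $\ZZ$ consists of the shifts.
\end{theorem}

The purpose of this article is to prove this theorem by a simpler method. No result of \cite{IU} is used.

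\begin{remark}
The proof gives two further known results. The group $N(D_Z(X))$ is trivial, so that every autoequivalence is a Fourier--Mukai transform; this is due to Ishii, Ueda and Uehara \cite[Appendix]{IUU}. We also recover the classification of spherical objects in \cite{IU} (Corollary \ref{cor:spherical}).
\end{remark}

The global theorem of \cite{IU} follows from the local one, and we include the deduction.

\begin{theorem}[{Ishii--Uehara \cite[Theorem 1.5]{IU}}]\label{thm:global}
Let $\Sigma$ be a smooth projective surface of general type, and suppose that all singular points of its canonical model are of type $A$. Then $\Auteq D(\Sigma)$ is generated by the standard autoequivalences and the twists $T_{\owe_C(a)}$, where $C$ is a $-2$-curve and $a\in\ZZ$.
\end{theorem}

Put $S_0=\omega_Z[1]$ and $S_i=\owe_{C_i}(-1)$ for $1\le i\le n$, and read the indices in $I=\ZZ/(n+1)\ZZ$. The difficulty of both theorems lies in the next statement.

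\begin{keyproposition}
For every $\Phi\in\Auteq D_Z(X)$, there are $\Psi\in B$ and $m\in\ZZ$ such that $\Psi\circ\Phi[m]$ permutes the objects $S_0,\dots,S_n$.
\end{keyproposition}

\paragraph{Idea of the proof of Key Proposition.}
The McKay correspondence turns objects of $D_Z(X)$ into complexes of $I$-graded $R$-modules. Give $x$ weight $0$ and $y$ weight $1$. A complex with a compatible $\ZZ$-grading is called \emph{weighted}, and $\Hom^*(E,F)_k$ denotes the morphisms of weight $k$ between two such complexes; the precise definitions are in \S\ref{sec:weighted}. Every object with $\Hom^1(E,E)=0$ can be weighted. A determinant computation then gives:

\begin{proposition}\label{prop:normalize}
For $\Phi\in\Auteq D_Z(X)$, the objects $M_i=\Phi(S_i)$ can be weighted so that
\begin{enumerate}
\item $\Hom^*(M_i,M_j)_k=0$ for all $i,j$ and all $k>0$;
\item for some $\epsilon\in\{1,-1\}$, we have $\Hom^1(M_i,M_{i+\epsilon})_0\neq0$ for all $i$.
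\end{enumerate}
\end{proposition}

\noindent
We apply the following to $M=\bigoplus_iM_i$, and so simplify all the $M_i$ at once.

\begin{proposition}\label{prop:reduce}
Let $M$ be a weighted object with $\Hom^*(M,M)_k=0$ for all $k>0$. Then there is $\Psi\in B$, with a lift to weighted objects, such that $\Psi(M)$ is concentrated in one weight.
\end{proposition}

\noindent
The reason is as follows. The lowest and highest weight parts of $M$ are complexes of $\CC[[x]]$-modules, and there are no morphisms from the former to the latter. Any two indecomposable modules of length greater than $n$ have a non-zero morphism in each direction. So one of the two ends involves only modules of length at most $n$. These are finite in number and spherical, and twisting along them removes that end.

\paragraph{Earlier work.}
In \cite{IU}, twists are used to lower the total generic length of the cohomology sheaves, first for one spherical object and then for a pair. This requires a classification of pure sheaves on $Z$, a study of spectral sequences, a long case analysis and an induction on $n$. None of these is needed here. The survey \cite[\S1.8]{HW2} treats $D_Z(X)$ by the method of \cite{IU}, and we know of no other earlier proof.

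For the smaller category generated by $S_1,\dots,S_n$, short arguments were found, in all $ADE$ types, by Bapat, Deopurkar and Licata \cite{BDL} and by Hara and Wemyss \cite{HW1}. From them we take the idea of twisting at one end of an object while a vanishing of self-extensions protects the other end. They measure an object by phases or by cohomological degrees, and their procedures terminate because the root system is finite. For $D_Z(X)$ it is infinite.

The weight grading goes back to Khovanov and Seidel \cite{KS}. In finite type, Licata and Queffelec \cite{LQ} studied the action of twists on its slices and related it to the dual Garside structure; a structure of this kind in affine type $A$ is due to Digne \cite{Di}. That rigid objects are $\CC^*$-equivariant is a known principle, which Seidel \cite{Se} applied to spherical objects of type $A$. Our contribution is to combine these ideas using the cyclic orientation of the affine diagram. For this orientation the procedure terminates, and it applies to a whole autoequivalence.

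\paragraph{Plan of this article.}
In \S\ref{sec:main} we deduce Key Proposition and the two theorems from Propositions \ref{prop:normalize} and \ref{prop:reduce}. The later sections do not depend on it. In \S\ref{sec:tools} we set up weighted objects, and in \S\ref{sec:normalize} and \S\ref{sec:reduce} we prove the two propositions.

\paragraph{Notation and Convention.}
Functors and automorphisms are $\CC$-linear, and functors between triangulated categories are exact. Let $\fm=(x,y)\subset R$ and let $\Lambda=R\rtimes\mu_{n+1}$ be the skew group algebra. A $\Lambda$-module is an $I$-graded $R$-module $V=\bigoplus_{i\in I}e_iV$, where $x$ and $y$ have degrees $1$ and $-1$. We call the $I$-degree the \emph{character}. Put $P_i=\Lambda e_i$, and let $\cA$ be the category of $\Lambda$-modules of finite length. We use the following standard facts.

\begin{itemize}
\item[(F1)] (McKay correspondence \cite{KV,VdB}.) There is an $A$-linear equivalence $D(X)\cong D^b(\operatorname{mod}\Lambda)$, which restricts to $D_Z(X)\cong\cD:=D^b(\cA)$. We treat it as an identification. Then $S_i$ is the simple module $P_i/\fm P_i$. The $P_i$ are line bundles, pairwise non-isomorphic on $X\setminus Z$, and $P_0=\owe_X$.
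\item[(F2)] (Auslander \cite{Au}.) The centre of $\Lambda$ is $A$, and left multiplication gives $\Lambda\cong\End_A(\Lambda e_0)$.
\item[(F3)] We have $\Aut X=\Aut Y$. For $\sigma\in\Aut X$, the functor $\sigma^*$ fixes $S_0$ and permutes the other $S_i$, so it preserves $\cA$.
\item[(F4)] We have $\Phi\circ T_U\circ\Phi^{-1}\cong T_{\Phi(U)}$ for a Fourier--Mukai transform $\Phi$.
\end{itemize}

For $U=S_i$, the triangle \eqref{eq:inverse} is obtained by tensoring $E$ with $J_i\to\Lambda\to\Lambda/J_i$, where $J_i$ is the annihilator of $S_i$. Thus $T_{S_i}^{-1}\cong J_i\otimes^{\mathbf L}_\Lambda-$ (cf.\ \cite{IR}). In particular, the elements of $B$ are $A$-linear.

\section{Main results}\label{sec:main}

\subsection{Proof of Key Proposition}

Weight the objects $M_i=\Phi(S_i)$ as in Proposition \ref{prop:normalize}, and apply Proposition \ref{prop:reduce} to their direct sum. We obtain $\Psi\in B$ such that all the $\Psi(M_i)$ are concentrated in the same weight. By Lemma \ref{lem:extreme}, they are complexes of $I$-graded $\CC[[x]]$-modules, and their morphisms of weight $0$ are computed over $\CC[[x]]$.

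The ring $\CC[[x]]$ is hereditary and $\Psi(M_i)$ is indecomposable, so $\Psi(M_i)\cong V_i[m_i]$ for a module $V_i$. Proposition \ref{prop:normalize} (ii) now says that
\[
\Ext_{\CC[[x]]}^{\,1+m_{i+\epsilon}-m_i}(V_i,V_{i+\epsilon})\ne0 .
\]
Hence $m_{i+\epsilon}\le m_i$ for all $i\in I$, and going around the cycle shows that the $m_i$ are equal.

Therefore $\Phi'=\Psi\circ\Phi[-m_0]$ sends every simple module into $\cA$, and $\Phi'(\cA)\subset\cA$. Nested hearts of bounded t-structures coincide. So $\Phi'$ restricts to an autoequivalence of $\cA$, and it permutes the simple modules.\qed

\subsection{Proof of Theorem \ref{thm:main}}

It remains to identify the autoequivalences that preserve $\cA$. The first step is Morita theory.

\begin{lemma}\label{lem:morita}
Let $\Phi$ be an autoequivalence of $\cA$ with $\Phi(S_0)\cong S_0$. Then $\Phi\cong\sigma^*|_\cA$ for some $\sigma\in\Aut X$.
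\end{lemma}

\begin{proof}
Since $\Lambda=\varprojlim\Lambda/\fm^k\Lambda$, it is the endomorphism algebra of the forgetful functor from $\cA$ to vector spaces, and its centre $A$ is the endomorphism algebra of $\id_\cA$. Thus $\Phi$ induces an automorphism of $A$. Composing with a suitable $\sigma^*$, we may assume by (F3) that $\Phi$ is $A$-linear. We show that then $\Phi\cong\id$.

Write $\Phi(S_i)\cong S_{\pi(i)}$. By exactness, we can choose compatible elements $v_k\in e_{\pi(i)}\Phi(P_i/\fm^kP_i)$, $k\ge1$, with $v_1\ne0$. They define a natural $A$-linear map
\[
e_iV=\varinjlim\Hom(P_i/\fm^kP_i,V)\longrightarrow e_{\pi(i)}\Phi(V),\qquad f\mapsto\Phi(f)(v_k).
\]
It is bijective for simple $V$, and hence for all $V\in\cA$. Summing over $i$ gives natural $A$-linear bijections $\theta\colon V\to\Phi(V)$. As $\Phi$ is an equivalence, $g(\lambda)=\theta^{-1}\lambda\theta$ defines an $A$-algebra automorphism of $\Lambda$, and $g(e_0)=e_0$.

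By (F2), $g$ acts on $\Lambda e_0$ as left multiplication by a unit $u\in\Lambda$. For $v\in\Lambda e_0$ we have $u\lambda v=g(\lambda v)=g(\lambda)uv$, so $u\lambda=g(\lambda)u$. This means that $\theta u\colon V\to\Phi(V)$ is $\Lambda$-linear.
\end{proof}

The second step is a variant of Orlov's argument with ample sequences \cite{Or}. Other variants for categories with supports are in \cite[Appendix]{IUU} and \cite{CS}.

\begin{lemma}\label{lem:extend}
Let $\Phi\in\Auteq\cD$ preserve $\cA$. Then every isomorphism $\eta\colon\id_\cA\to\Phi|_\cA$ extends to an isomorphism $\id_\cD\to\Phi$.
\end{lemma}

\begin{proof}
Let $\cD^{[a,b]}$ consist of the objects with cohomology modules in degrees $[a,b]$. Fix $a<b$ and put $\cC=\cD^{[a,b-1]}$. We claim that the contravariant functor
\[
E\longmapsto h^E=\Hom(E,-)|_\cC
\]
is fully faithful on $\cD^{[a,b]}$.

We may take $b=0$. Let $E,E'\in\cD^{[a,0]}$. Choose a finitely generated projective module $P$ and a morphism $P\to E$ which is surjective on $H^0$, and put $F_k=P/\fm^kP$. For all $C\in\cD$ we have
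\begin{equation}\label{eq:limit}
\varinjlim\Hom(F_k,C)=\Hom(P,C).
\end{equation}
Indeed, it suffices to check this for $C=V[m]$ with $V\in\cA$, and it is clear for $m\le0$. For $m>0$, a class in $\Ext^m_\cA(F_k,V)$ is killed by some surjection $V'\to F_k$ in $\cA$, and $F_l\to F_k$ factors through $V'$ for $l\gg k$.

Thus $P\to E$ comes from compatible morphisms $p_k\colon F_k\to E$ for $k\gg0$. Form triangles
\[
F_k\xrightarrow{\ p_k\ }E\xrightarrow{\ j_k\ }Q_k\xrightarrow{\ r_k\ }F_k[1].
\]
Both $Q_k$ and $F_k[1]$ lie in $\cC$. They have two properties.
\begin{itemize}
\item[(a)] \emph{For $k\gg0$, composition with $j_k$ is injective on $\Hom(E',E)$.} A morphism killed by $j_k$ factors as $E'\to H^0(E')\to F_k\to E$. If $\fm^s$ kills $H^0(E')$, the middle map lands in $\fm^{k-s}F_k$. The composite is then zero, because $p_k$ factors through $F_{k-s}$.
\item[(b)] \emph{Each $g\colon E\to C$ with $C\in\cC$ factors through $j_k$ for $k\gg0$.} This follows from \eqref{eq:limit}, since $\Hom(P,C)=0$.
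\end{itemize}
Faithfulness follows from (a). Let $\nu\colon h^E\to h^{E'}$ be a natural transformation. Since $r_k\nu(j_k)=\nu(r_kj_k)=0$, we can write $\nu(j_k)=j_kf_k$ with $f_k\colon E'\to E$. By (b), each $g$ satisfies $\nu(g)=gf_k$ for $k\gg0$. Taking $g=j_l$ with $l$ large, we see from (a) that $f_k$ is eventually constant. Its eventual value induces $\nu$, and the claim is proved.

Suppose that $\eta$ has been extended to $\cC$. For $E\in\cD^{[a,b]}$, the rule $g\mapsto\eta_C^{-1}\Phi(g)$ is an isomorphism $h^E\cong h^{\Phi(E)}$, natural in $E$. By the claim, there is a unique morphism $\eta_E\colon E\to\Phi(E)$ such that
\begin{equation}\label{eq:eta}
\Phi(g)\,\eta_E=\eta_C\,g\qquad\text{for all }g\colon E\to C,\ C\in\cC,
\end{equation}
and it is an isomorphism, natural in $E$. So $\eta$ extends uniquely from $\cD^{[a,b-1]}$ to $\cD^{[a,b]}$. Vector space duality gives $\cA^{\mathrm{op}}\cong\cA$, so dually $\eta$ extends uniquely from $\cD^{[a+1,b]}$ to $\cD^{[a,b]}$. Alternating these steps, we extend $\eta$ uniquely from $\cA$ to $\cD$.

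Finally we check compatibility with the shift. For $V,W\in\cA$, each $\partial\colon W\to V[1]$ is the class of a short exact sequence, so $\eta_V[1]\,\partial=\Phi(\partial)\,\eta_W$. The dual of \eqref{eq:eta} gives $\eta_{V[1]}=\eta_V[1]$. Hence $E\mapsto\eta_{E[1]}[-1]$ is another extension of $\eta|_\cA$, and it equals $\eta$ by uniqueness.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $\Theta$ be a composite of functors $T_{S_i}^{\pm1}$ and tensor products with line bundles, and let $L$ be the product of these line bundles. Suppose that $\Theta[m]$ permutes the $S_i$ and sends $S_0$ to $S_j$. Then $m=0$, and $L\cong P_j$ on $X\setminus Z$.
\end{lemma}

\begin{proof}
The functor $\Theta$ is an autoequivalence of $D(X)$. Hence $\Hom^*(\Theta(P_0)[m],S_i)$ is $\CC$, in degree $0$, for $i=j$ and vanishes otherwise. The minimal projective resolution of $\Theta(P_0)[m]$ is therefore $P_j$. Twists do not change the restriction of an object to $X\setminus Z$, so $L[m]\cong P_j$ there.
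\end{proof}

We now prove the theorem. Let $\Phi\in\Auteq\cD$, and take $\Psi$ and $m$ as in Key Proposition. Say that $\Psi\circ\Phi[m]$ sends $S_0$ to $S_j$. Apply Key Proposition also to $-\otimes P_j$. By Lemma \ref{lem:generic} and (F1), this gives $\Psi'\in B$ such that $\Theta=\Psi'\circ(-\otimes P_j)$ permutes the $S_i$ and sends $S_0$ to $S_j$. Then $\Theta^{-1}\circ\Psi\circ\Phi[m]$ preserves $\cA$ and fixes $S_0$. By Lemmas \ref{lem:morita} and \ref{lem:extend} it is isomorphic to some $\sigma^*$. Thus
\begin{equation}\label{eq:form}
\Phi\cong(\Psi^{-1}\circ\Psi')\circ(-\otimes P_j)\circ\sigma^*[-m].
\end{equation}
So $\Auteq\cD$ equals $\Auteq^{\mathrm{FM}}\cD$ and is generated by $B$, $\Pic X$, $\Aut X$ and $[1]$.

The shift is central, and $\Aut X$ normalizes $\Span{B,\Pic X}$ by (F3) and (F4). Suppose that $\Theta\circ\sigma^*[m]\cong\id$ for some $\Theta\in\Span{B,\Pic X}$. Since $\Theta$ is $A$-linear, so is $\sigma^*$, and hence $\sigma=\id$. Then $m=0$ by Lemma \ref{lem:generic}. This proves the second decomposition.

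For the first, we must show that $N(\cD)$ is trivial. By Lemmas \ref{lem:morita} and \ref{lem:extend}, each of its elements is of the form $\sigma^*$. An ideal $J\subset A$ of finite colength is the annihilator of $P_0/JP_0$, so $\sigma$ preserves it. By Krull's intersection theorem, $\sigma$ preserves every ideal of $A$. Given a non-zero non-unit $f\in A$, choose a non-unit $g\in A$ coprime to $f$ in $R$. For every $c\in\CC$, the element
\[
\sigma(f)g-f\sigma(g)=\sigma(f-cg)\,g-(f-cg)\,\sigma(g)
\]
is divisible by $f-cg$. These are pairwise coprime non-units of the factorial ring $R$, so the element is zero. Thus $\sigma$ fixes $f/g$. For the same reason it fixes $f^2/g$, and therefore $f$. Hence $\sigma=\id$.\qed

\subsection{Proof of Theorem \ref{thm:global}}

We first note that $B$ lies in the group generated by the $T_{\owe_{C_k}(a)}$. For $k<n$, a line bundle $L$ on $C_k\cup\dots\cup C_n$ is a non-split extension of some $\owe_{C_k}(a)$ by a line bundle $L'$ on $C_{k+1}\cup\dots\cup C_n$. Since $\Hom^*(\owe_{C_k}(a),L')=\CC[-1]$, we have $L\cong T_{\owe_{C_k}(a)}(L')$. Hence $\omega_Z$ is obtained from some $\owe_{C_n}(a)$ by such twists, and (F4) applies.

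Let $W\subset\Sigma$ be the union of the irreducible curves $C$ with $K_\Sigma\cdot C=0$. We check that its connected components are chains of $-2$-curves. Let $f\colon\Sigma\to\Sigma_0$ be the morphism to the minimal model. Then $K_\Sigma=f^*K_{\Sigma_0}+\sum_kE_k$, where the $E_k$ are the total transforms of the exceptional curves of the successive blow-ups.

If $C\subset W$ is not contracted by $f$, then both terms are non-negative on $C$, hence zero. So $C$ misses the exceptional locus of $f$ and is contracted in the canonical model, and such curves form chains by hypothesis. If $C\subset W$ is contracted by $f$, it is a $-2$-curve. Its class has the form $E_k-E_l$, because $E_k\cdot E_l=-\delta_{kl}$ and $K_\Sigma\cdot E_k=-1$. Such curves thus form a base of a subsystem of a root system of type $A$, and so they also form chains.

Now let $\Phi\in\Auteq D(\Sigma)$. It commutes with the Serre functor, so it preserves the class of indecomposable objects $E$ with $E\otimes\omega_\Sigma\cong E$. The support of such an $E$ is connected. Moreover $K_\Sigma$ has degree zero on every curve in the support, as one sees by pulling back the cohomology sheaves to the normalization of the curve. Hence the support is a point or lies in $W$.

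For $E=\Phi^{\pm1}(\owe_C(a))$ with $C\subset W$, the support is not a point, since $\chi(E,E)=2$. The sheaves $\owe_C(a)$ generate $D_W(\Sigma)$, so $\Phi$ preserves this category. It therefore permutes the indecomposable factors $D_{Z'}(\Sigma)$, where $Z'$ runs over the chains. If $Z'$ has $n$ components, then $D_{Z'}(\Sigma)$ is identified with $D_Z(X)$ by completion, and its Grothendieck group has rank $n+1$. So \eqref{eq:form} applies to each factor. After composing $\Phi$ with twists $T_{\owe_C(a)}^{\pm1}$, we may assume that $\Phi(\owe_p)$ is a shifted skyscraper sheaf for all $p\in W$.

For $p\notin W$, the object $\Phi(\owe_p)$ is orthogonal to $D_W(\Sigma)$, so it is supported at a point. It has only scalar endomorphisms and no negative self-extensions, so it too is a shifted skyscraper sheaf \cite[Lemma 4.5]{Hu}. Finally, $\Phi$ is a Fourier--Mukai transform \cite{Or}, and such an autoequivalence is standard if it sends all skyscraper sheaves to shifted skyscraper sheaves \cite[Corollaries 5.23 and 6.14]{Hu}.\qed

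\section{Weighted objects and twist functors}\label{sec:tools}

\subsection{Weighted objects}\label{sec:weighted}

Grade $R'=\CC[[x]][y]$ by $I\times\ZZ$, giving $x$ degree $(1,0)$ and $y$ degree $(-1,1)$. The second component is the \emph{weight}. A \emph{weighted object} is a bounded complex of finitely generated graded $R'$-modules with finite-dimensional cohomology. These form a full subcategory $\wD$ of the derived category of graded modules. We write $\gr_wE$ for the part of $E$ of weight $w$, and $E\{k\}$ for $E$ with all weights raised by $k$. The \emph{weights of $E$} are those that occur in its cohomology.

The exact functor $E\mapsto R\otimes_{R'}E=\prod_w\gr_wE$ forgets the weights and takes values in $\cD$; we omit it from the notation. To \emph{weight} an object of $\cD$ is to lift it to $\wD$. Computing with graded free resolutions, we get
\[
\Hom^p_\cD(E,F)=\bigoplus_k\Hom^p(E,F)_k,\qquad \Hom^p(E,F)_k:=\Hom^p_{\wD}(E\{k\},F).
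\]
The form $dx\wedge dy$ has character $0$ and weight $1$, so Serre duality reads
\begin{equation}\label{eq:serre}
\Hom^p(E,F)_k\cong\bigl(\Hom^{2-p}(F,E)_{-1-k}\bigr)^\vee .
\end{equation}

If a spherical object $U$ is weighted, the maps in \eqref{eq:twist} and \eqref{eq:inverse} preserve weights. Hence $T_U^{\pm1}$ lift to functors on $\wD$ which commute with $\{k\}$. In particular, the isomorphisms that they induce on $\Hom^*$ preserve weights. The lift in Proposition \ref{prop:reduce} will be a composite of these functors.

\begin{lemma}[cf.\ \cite{Se}]\label{lem:rigid}
Every $E\in\cD$ with $\Hom^1(E,E)=0$ can be weighted.
\end{lemma}

\begin{proof}
Represent $E$ by a bounded complex $(F,d)$ of $I$-graded free $R$-modules of finite rank. Choose homogeneous bases, and let $\xi=y\,\partial/\partial y$ act on the coordinates. The operator $\xi d-d\xi$ is $\Lambda$-linear and anticommutes with $d$, so it defines a class in $\Hom^1(E,E)=0$. Thus $\xi d-d\xi=hd-dh$ for a $\Lambda$-linear $h$ of degree $0$. The operator $\nabla=\xi-h$ preserves cohomological degrees and characters, and
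\[
\nabla d=d\nabla,\qquad\nabla x=x\nabla,\qquad\nabla y=y(\nabla+1).
\]

For $\lambda\in\CC$, let $F_\lambda\subset F$ be the inverse limit of the generalized $\lambda$-eigenspaces of $\nabla$ on the finite-dimensional spaces $F/\fm^kF$. The transition maps are surjective. So a homogeneous basis of $F/\fm F$ made of generalized eigenvectors lifts to a homogeneous $R$-basis $\{v_j\}$ of $F$ with $v_j\in F_{\lambda_j}$. We have $x^ry^sv_l\in F_{\lambda_l+s}$ and $dv_j\in F_{\lambda_j}$. Hence $dv_j$ involves only terms $x^ry^sv_l$ with $\lambda_l+s=\lambda_j$.

Give $v_j$ the weight $\lfloor\operatorname{Re}\lambda_j\rfloor$. Then $F'=\bigoplus_jR'v_j$ is a graded subcomplex with $F=\prod_w\gr_wF'$. Its cohomology is that of $F$, so it is the required lift.
\end{proof}

Let $\cT$ be the bounded derived category of finitely generated $I$-graded $\CC[[x]]$-modules with finite-dimensional cohomology. Each $\gr_w$ is an exact functor $\wD\to\cT$. Conversely, we regard an object of $\cT$ as an object of weight $0$ on which $y$ acts as zero.

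\begin{lemma}\label{lem:extreme}
Suppose that $E\in\wD$ has weights $\ge a$ and $F\in\wD$ has weights $\le b$. Then $\Hom^*(E,F)_k=0$ for $k>b-a$, and restriction gives an isomorphism
\[
\Hom^*(E,F)_{b-a}\cong\Hom^*_\cT(\gr_aE,\gr_bF).
\]
If $a$ is the only weight of $E$, then $E\cong(\gr_aE)\{a\}$.
\end{lemma}

\begin{proof}
We may replace $E$ by its subcomplex of weights $\ge a$, and $F$ by its quotient complex of weights $\le b$. Applying both truncations to $E$ gives the last assertion.

Next replace $E$ by a free resolution with generators of weights $\ge a$. Then $\gr_aE$ is a complex of free $\CC[[x]]$-modules on the generators of weight $a$. A homomorphism $E\to F$ of weight $k>b-a$ kills all generators, and one of weight $b-a$ kills those of weight $>a$. So the Hom complex vanishes in weights $>b-a$, and in weight $b-a$ it is the Hom complex from $\gr_aE$ to $\gr_bF$.
\end{proof}

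\subsection{Strings}

For $i\in I$ and $l\ge1$, the \emph{string} $U(i,l)$ is the module $\CC[[x]]/(x^l)$ with generator of character $i$. It is \emph{short} if $l\le n$, and \emph{long} otherwise. Since $\CC[[x]]$ is hereditary, the Jordan normal form shows that every object of $\cT$ is a direct sum of shifts of strings.

For $V\in\cA$, the Koszul resolution of $S_i$ shows that $\Hom^*_\cD(S_i,V)$ is the cohomology of
\begin{equation}\label{eq:koszul}
e_iV\xrightarrow{\ (x,\,y)\ }e_{i+1}V\oplus e_{i-1}V\xrightarrow{\ (y,\,-x)\ }e_iV .
\end{equation}

\begin{lemma}\label{lem:strings}
\begin{enumerate}
\item If $U$ and $U'$ are long strings, then $\Hom_\cT(U,U')\ne0$.
\item A string $U$ is short if and only if $\Hom^*_\cT(U,U)=\CC$.
\item A short string $U$ lies in the $B$-orbit of some $S_j$. In particular, $U$ is spherical in $\cD$ and $T_U\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
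Let $U=U(i,l)$. For a module $V$, the space $\Hom^*_\cT(U,V)$ is the cohomology of $x^l\colon e_iV\to e_{i+l}V$.

(i) The kernel of $x^{n+1}$ on $U'$ contains non-zero elements of every character, and $x^l$ kills it.

(ii) For $V=U$ the differential is zero. If $l\le n$, then $e_iU=\CC$ and $e_{i+l}U=0$. If $l>n$, then both spaces are non-zero.

(iii) We have $U(i,1)=S_i$. For $2\le l\le n$, the string $U$ is a non-split extension of $S_i$ by $V=U(i+1,l-1)$. Here $e_iV=e_{i-1}V=0$ and $e_{i+1}V=\CC$, so $\Hom_\cD^*(S_i,V)=\CC[-1]$ by \eqref{eq:koszul}. Hence $U\cong T_{S_i}(V)$, and we conclude by induction on $l$ and (F4).
\end{proof}

\section{Proof of Proposition \ref{prop:normalize}}\label{sec:normalize}

We have $\Hom^p(M_i,M_j)\cong\Hom^p(S_i,S_j)$. By \eqref{eq:koszul}, its dimension is $\delta_{ij}$ for $p=0,2$, is $\delta_{i+1,j}+\delta_{i-1,j}$ for $p=1$, and is zero otherwise. In particular Lemma \ref{lem:rigid} applies to each $M_i$. Weight them in any way.

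By \eqref{eq:serre}, there are integers $w_i$ such that $\bigoplus_{i,j}\Hom^*(M_i,M_j)$ has a homogeneous basis with four elements for each $i\in I$, placed as follows:
\[
\begin{array}{c|cccc}
\text{space}&\Hom^0(M_i,M_i)&\Hom^1(M_i,M_{i+1})&\Hom^1(M_{i+1},M_i)&\Hom^2(M_i,M_i)\\ \hline
\text{weight}&0&w_i&-1-w_i&-1
\end{array}
\]
(When $n=1$, we name the two weights of $\Hom^1(M_0,M_1)$ as $w_0$ and $-1-w_1$.) Replacing each $M_i$ by $M_i\{t_i\}$ changes $w_i$ to $w_i+t_{i+1}-t_i$. So we can give the $w_i$ any integer values with the same sum $c=\sum_iw_i$.

To find $c$, consider the weighted Euler form
\[
\chi_q(E,F)=\sum_{p,k}(-1)^p\,q^k\dim\Hom^p(E,F)_k\in\ZZ[q^{\pm1}].
\]
Let $u$ be the $I\times I$ matrix whose only non-zero entries are $u_{i,i+1}=q^{w_i}$. By the table, the Gram matrix $G=(\chi_q(M_i,M_j))_{i,j}$ is
\[
G=1-u-q^{-1}u^{-1}+q^{-1}=(1-u)(1-q^{-1}u^{-1}).
\]
Consequently
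\[
\det G=(1-q^{c})(1-q^{-(n+1)-c}).
\]

The same computation applies to the $S_i$, placed in weight $0$. There all $w_i$ are zero, because $x$ has weight $0$. So their Gram matrix $G_0$ is singular. Every weighted object is an iterated extension of shifts of objects $S_j\{k\}$, and hence $G=Q(q^{-1})^{\mathsf T}\,G_0\,Q(q)$ for a square matrix $Q(q)$ over $\ZZ[q^{\pm1}]$. Thus $\det G=0$, that is, $c=0$ or $c=-(n+1)$.

In the first case we arrange $w_i=0$ for all $i$ and take $\epsilon=1$. In the second we arrange $w_i=-1$ for all $i$ and take $\epsilon=-1$. Both (i) and (ii) can now be read off from the table.\qed

\section{Proof of Proposition \ref{prop:reduce}}\label{sec:reduce}

Suppose that the weights of $M$ lie in $[a,b]$, where $a<b$. Twists along short strings belong to $B$ by Lemma \ref{lem:strings} (iii). They lift to $\wD$ and preserve the hypothesis on $M$. By induction on $b-a$, it suffices to move the weights into $[a,b-1]$ or $[a+1,b]$ by such twists and their inverses.

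Let $\cT_a(M)$ and $\cT_b(M)$ be the thick subcategories of $\cT$ generated by $\gr_aM$ and $\gr_bM$. By Lemma \ref{lem:extreme}, we have $\Hom_\cT^*(\gr_aM,\gr_bM)=\Hom^*(M,M)_{b-a}=0$. Therefore
\begin{equation}\label{eq:orthogonal}
\Hom^*_\cT(\cT_a(M),\cT_b(M))=0 .
\end{equation}

\begin{lemma}\label{lem:step}
Let $U$ be a short string.
\begin{enumerate}
\item If $U\in\cT_b(M)$, then $M'=T_U(M)$ has weights in $[a,b]$, and $\cT_b(M')$ is contained in $\cT_b(M)$ and does not contain $U$.
\item If $U\in\cT_a(M)$, then $M'=T_U^{-1}(M)$ has weights in $[a,b]$, and $\cT_a(M')$ is contained in $\cT_a(M)$ and does not contain $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:extreme}, the space $\Hom^*(U,M)$ has weights $\le b$, the space $\Hom^*(M,U)$ has weights $\le-a$, and
\[
\Hom^*(U,M)_b=\Hom^*_\cT(U,\gr_bM),\qquad\Hom^*(M,U)_{-a}=\Hom^*_\cT(\gr_aM,U).
\]

(i) The second of these spaces vanishes by \eqref{eq:orthogonal}. So $\Hom^*(M,U)$ has weights $\le-a-1$, and by \eqref{eq:serre} the weights of $\Hom^*(U,M)$ lie in $[a,b]$. By \eqref{eq:twist}, so do those of $M'$. Applying $\gr_b$ to \eqref{eq:twist} gives the evaluation triangle
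\[
\Hom^*_\cT(U,\gr_bM)\otimes U\longrightarrow\gr_bM\longrightarrow\gr_bM'
\]
in $\cT$. It shows that $\gr_bM'\in\cT_b(M)$. Since $\Hom^*_\cT(U,U)=\CC$, it also shows that $\Hom^*_\cT(U,\gr_bM')=0$. Hence $U\notin\cT_b(M')$.

(ii) This time the first space vanishes by \eqref{eq:orthogonal}. So $\Hom^*(U,M)$ has weights $\le b-1$, and by \eqref{eq:serre} the weights of $\Hom^*(M,U)^\vee$ lie in $[a,b]$. By \eqref{eq:inverse}, so do those of $M'$. Applying $\gr_a$ gives the coevaluation triangle
\[
\gr_aM'\longrightarrow\gr_aM\longrightarrow\Hom^*_\cT(\gr_aM,U)^\vee\otimes U .
\]
Hence $\gr_aM'\in\cT_a(M)$ and $\Hom^*_\cT(\gr_aM',U)=0$.
\end{proof}

By \eqref{eq:orthogonal} and Lemma \ref{lem:strings} (i), at least one of $\cT_a(M)$ and $\cT_b(M)$ contains no long string. Suppose that this holds for $\cT_b(M)$. As long as $\gr_bM\neq0$, this category contains a string $U$, necessarily short, and we replace $M$ by $T_U(M)$. By Lemma \ref{lem:step} (i), the weights stay in $[a,b]$, while $\cT_b(M)$ loses a string and gains none. There are only $n(n+1)$ short strings, so we reach $\gr_bM=0$ after finitely many steps. If instead $\cT_a(M)$ contains no long string, Lemma \ref{lem:step} (ii) leads in the same way to $\gr_aM=0$. This proves Proposition \ref{prop:reduce}.\qed

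\begin{corollary}[\cite{IU}]\label{cor:spherical}
Up to shift, every spherical object $E\in D_Z(X)$ lies in the $B$-orbit of some $S_j$. In particular, $T_E\in B$.
\end{corollary}

\begin{proof}
Weight $E$ by Lemma \ref{lem:rigid}. By \eqref{eq:serre}, the weights of $\Hom^*(E,E)$ are $0$ and $-1$, and the part of weight $0$ is $\CC$. By Proposition \ref{prop:reduce} and Lemma \ref{lem:extreme}, an element of $B$ takes $E$ to a shift of a string $U$ with $\Hom_\cT^*(U,U)=\CC$. Now apply Lemma \ref{lem:strings} (ii) and (iii).
\end{proof}

\end{document}
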